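# Automorphisms centralizing a Sylow subgroup: the prime 2 and a question of Oliver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glauberman, Guralnick, Lynd and Navarro proved that if $p$ is odd and $O_{p'}(G)=1$, then every $p$-automorphism of a finite group $G$ that centralizes a Sylow $p$-subgroup is inner. We extend this to all primes, with an exact description of the exceptions. For $p=2$, every such automorphism is an inner automorphism times a product of "reflections" attached to alternating and orthogonal components. We compute the resulting subgroup of $\mathrm{Out}(G)$ and show that it embeds in the Schur multiplier. This answers a question of Oliver on linking systems and proves a conjecture of Villareal for all realizable fusion systems.

## 1. Introduction

Throughout, $G$ is a finite group, $p$ is a prime and $S\in\mathrm{Syl}_p(G)$. A *$p$-automorphism* is an automorphism of $p$-power order. The Schur multiplier is $M(G)=H^2(G,\mathbb C^\times)$.

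### Previous results

- Let $p$ be odd and $O_{p'}(G)=1$. Then every $p$-automorphism centralizing $S$ is inner, and $Z(S)\le F^*(G)$. This is due to Glauberman, Guralnick, Lynd and Navarro [GGLN], extending Gross [Gr].
- For $p=2$ both statements fail. Glauberman [G1] proved that the square of such an automorphism is inner.
- Let $\mathcal L$ be the centric linking system of a saturated $2$-fusion system $\mathcal F$, and let $\mu:\mathrm{Out}(\mathcal L)\to\mathrm{Out}(\mathcal F)$ be the natural map. Glauberman and Lynd [GL1] proved that $\ker\mu$ is elementary abelian. Villareal [V], building on [BMO], computed $\ker\mu$ for the known quasisimple systems.
- Glauberman and Lynd [GL2] proved that the weakly closed elements form a direct factor of $Z(S)$ if $p$ is odd or $Z(S)\le O_{2',2}(G)$. They gave counterexamples for $p=2$, and remarked that they knew only one way to construct them.

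Oliver asked whether $\mu$ is injective for a $2$-perfect group whose Schur multiplier has odd order ([AO, Question 7.9], recorded as open in [V]). Villareal conjectured more generally that $\ker\mu$ embeds in the Schur multiplier of $\mathcal F$ [V, Conjecture 1.3].

### New results

Call a simple group $Q$ *of reflection type* if it is one of the following.

**(R1)** $Q=A_n$, with $n\ge7$ and $n\equiv2,3\pmod 4$. Its *reflections* are the automorphisms induced by transpositions. Put $\mathrm{Aut}^+(Q)=\mathrm{Aut}(Q)$.

**(R2)** $Q=\Omega(V)=\Omega^\varepsilon_{2n}(q)$, with $q$ odd, $n\ge2$ and $q^n\equiv-\varepsilon\pmod4$. Equivalently, $V$ has nonsquare discriminant. Here $-1\notin\Omega(V)$, and $\mathrm{Aut}(Q)$ is the projective group of semisimilarities [KL, Chapter 2]. The *reflections* of $Q$ are the automorphisms induced by orthogonal reflections. Let $\mathrm{Aut}^+(Q)$ be the subgroup of index $2$ induced by the semisimilarities with square multiplier.

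Family (R2) includes $\mathrm{PSL}_2(q^2)\cong\Omega_4^-(q)$, and hence $A_6$.

A *reflection component* of $G$ is a component $Q$ of reflection type on which $N_G(Q)$ induces a subgroup of $\mathrm{Aut}^+(Q)$. Let $\mathcal C_1,\dots,\mathcal C_k$ be the $G$-classes of reflection components, and let $N$ be the product of all these components.

For $I\subseteq\{1,\dots,k\}$, let $t_I\in\mathrm{Aut}(N)$ act as a reflection on each member of $\bigcup_{i\in I}\mathcal C_i$ and trivially on the other factors. We show in §4 that the classes of the $t_I$ form a subgroup $R\cong C_2^k$ of $\mathrm{Out}(N)$, and that $t_I$ extends uniquely to an automorphism $\rho_I$ of $G$ acting trivially on $G/N$. Put
$$R_0=R\cap\big(\text{image of }Z(G/N)\text{ in }\mathrm{Out}(N)\big).$$

Finally, let $\Delta_p(G)\subseteq\mathrm{Out}(G)$ be the set of classes of $p$-automorphisms that centralize both $S$ and $O_{p'}(G)$.

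**Theorem A.** *Let $G$ be any finite group. If $p$ is odd, then $\Delta_p(G)=1$. If $p=2$, then*
$$\Delta_2(G)=\{[\rho_I]: I\subseteq\{1,\dots,k\}\}\cong R/R_0 .$$

For odd $p$ this is a mild extension of [GGLN]. The main new content is the case $p=2$. In particular, if $O_{2'}(G)=1$, then every $2$-automorphism centralizing $S$ is inner if and only if $R=R_0$.

**Theorem B.** *The group $M(G)$ contains $C_2^k$. Hence $\Delta_2(G)$ is isomorphic to a subgroup of $M(G)$.*

So the theorem of [GGLN] holds for $p=2$ whenever $|M(G)|$ is odd. The bound is sharp: for $G=(A_7)^k$, both $\Delta_2(G)$ and the Sylow $2$-subgroup of $M(G)$ are isomorphic to $C_2^k$.

**Theorem C.** *Let $\mathcal F$ be the $2$-fusion system of a finite group $G$. Then $\ker\mu\cong\Delta_2(G^*)$ for some finite group $G^*$ realizing $\mathcal F$, and $\ker\mu$ is isomorphic to a subgroup of $M(G)$.*

Thus Oliver's question has an affirmative answer, even without assuming that $G$ is $2$-perfect, and Villareal's conjecture holds for realizable systems. We do not treat exotic systems.

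**Theorem D.** *Let $p=2$ and $O_{2'}(G)=1$.*

1. *An element of $Z(S)$ lies in $F^*(G)$ if and only if it induces an inner automorphism on every component of reflection type.*
2. *Choose the $\rho_{\{i\}}$ to centralize $S$, and put $\rho_I=\prod_{i\in I}\rho_{\{i\}}$. Then $Z(G)$ is a direct factor of $Z(S)$ if and only if every $\rho_I\neq1$ that is inner is conjugation by an involution.*

By the $Z^*$-theorem, $Z(G)$ is here the group of weakly closed elements. The splitting problem of [GL2] is unchanged on factoring out $O_{2'}(G)$, so (2) settles it for all finite groups.

The proofs use the classification of finite simple groups. The transfer arguments are adapted from [GGLN] and [GL2]. The key new input is Proposition 3.1(B) for $p=2$.

## 2. Two preliminary lemmas

**Lemma 2.1.** *Let a finite group $H$ act on a finite abelian $p$-group $V$, and let $P\in\mathrm{Syl}_p(H)$. Define*
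$$\pi:C_V(P)\to C_V(H),\qquad \pi(v)=\Big(\prod_{Ph\in P\backslash H}v^h\Big)^{1/|H:P|}.$$
*Then $\pi$ is a homomorphism, it is the identity on $C_V(H)$, and $\pi(v)\in v[V,H]$. Hence $C_V(P)=C_V(H)\times\ker\pi$ and $\ker\pi\le[V,H]$.*

*Proof.* The root exists and is unique because $p\nmid|H:P|$. The assertions follow directly from the formula. ∎

**Lemma 2.2.** *Let $Q$ be of reflection type.*

(a) *All reflections have the same image $\bar\rho$ in $\mathrm{Out}(Q)$, and $\bar\rho$ is a central involution.*

(b) *Every $2$-subgroup of $\mathrm{Aut}^+(Q)$ centralizes a reflection.*

(c) *If a $2$-automorphism $a$ with image $\bar\rho$ centralizes some $P\in\mathrm{Syl}_2(Q)$, then $C_{\mathrm{Aut}(Q)}(a)\le\mathrm{Aut}^+(Q)$.*

(d) *The group $\mathrm{Aut}^+(Q)$ splits over $Q$.*

*Proof.* (a) The set of reflections is $\mathrm{Aut}(Q)$-invariant. It lies in the nontrivial coset of $Q$ in $S_n$ or in $\mathrm{PO}(V)=Q.2$.

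(b) The group $\mathrm{Aut}^+(Q)$ permutes the $\binom n2$ transpositions, or the $q^{n-1}(q^n-\varepsilon)/2$ reflections in vectors of square norm. Both numbers are odd.

Parts (c) and (d) are clear in case (R1), so assume (R2).

(c) Let $g\in\mathrm O(V)$ induce $a$. Then $\det g=-1$, and $g$ is central in the Sylow $2$-subgroup $\langle-1,P,g\rangle$ of $\mathrm O(V)$.

Write $V$ as the orthogonal sum of two lines and of $n-1$ planes with orthonormal bases. By the order formula, a Sylow $2$-subgroup of $\mathrm O(V)$ is $(D\wr P_{n-1})\times C_2\times C_2$. Here $P_{n-1}\in\mathrm{Syl}_2(S_{n-1})$, and $D$ is dihedral of order at least $8$ with center $\{\pm1\}$.

So, up to conjugacy, $g$ acts as $\pm1$ on each of the two lines, and on each of certain subspaces whose dimensions are the terms of the binary expansion of $2n-2$. The signs on the two lines differ, since $\det g=-1$. By uniqueness of binary expansions, the two eigenspaces of $g$ have different dimensions.

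Let $u$ be a semisimilarity with multiplier $c$ whose image centralizes $a$. Then $g^u=\pm g$, and comparing eigenspaces gives $g^u=g$. Since $g$ is a product of an odd number of reflections, the spinor norms of $g^u$ and $g$ differ by the factor $c$. Hence $c$ is a square.

(d) Write $q=\ell^f$ with $\ell$ prime, so that $|\mathrm{Aut}^+(Q):Q|=2f$. If $\varepsilon=+$, define $V$ over $\mathbb F_\ell$. The Frobenius map and a reflection defined over $\mathbb F_\ell$ generate a complement.

If $\varepsilon=-$, write $V=V_1\perp\mathbb F_{q^2}$, with $V_1$ hyperbolic and the norm form on $\mathbb F_{q^2}$. The $\ell$-th power map on both summands has multiplier $1$ and order $2f$, and its $f$-th power is a reflection. It therefore generates a complement. ∎

## 3. Quasisimple groups

**Proposition 3.1.** *Let $Q$ be quasisimple of order divisible by $p$, and let $P\in\mathrm{Syl}_p(Q)$.*

(A) *A $p$-automorphism $a$ centralizing $P$ and $Z(Q)$ is inner, unless $p=2$, the group $Q$ is of reflection type, and $a$ has image $\bar\rho$.*

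(B) *If $U$ is a $p$-subgroup of $\mathrm{Aut}(Q)$ normalizing $P$, then $P\cap Z(Q)$ has a $U$-invariant complement in $Z(P)$.*

For $p=2$, part (A) is essentially the group version of Villareal's result. We prove it directly because we need the exact list of groups, and because (B) uses the same set-up. The use of a maximal torus in §3.2 follows [BMO] and [V].

Part (B) is trivial when $Z(Q)=1$. Otherwise we mostly use the following criterion.

**Lemma 3.2.** *Let $P\le H\le Q$, and suppose that the conjugacy class of $H$ is $\mathrm{Aut}(Q)$-invariant. If $V=\langle Z(P)^H\rangle$ is abelian and $C_V(H)\le Z(Q)$, then (B) holds.*

*Proof.* Since $V$ is a normal $p$-subgroup of $H$, we have $V\le P$. Lemma 2.1 gives $Z(P)=(P\cap Z(Q))\times\ker\pi$. The group $D=N_{\mathrm{Aut}(Q)}(H)\cap N_{\mathrm{Aut}(Q)}(P)$ preserves $\ker\pi$.

By the Frattini argument, $\mathrm{Aut}(Q)=\mathrm{Inn}(Q)D$. Since $D$ contains the image of $P$, its index is prime to $p$. So $U$ is conjugate into $D$ under $N_{\mathrm{Aut}(Q)}(P)$, and therefore preserves a conjugate of $\ker\pi$. ∎

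**Odd primes.** Part (A) is Gross's theorem for $Q/Z(Q)$; see [GGLN, Theorem 4.1].

For (B), take $H=N_Q(J(P))$, where $J(P)$ is the Thompson subgroup. Then $V\le Z(J(P))$. By [G2, Theorem 14.4], elements of $P\cap Z(H)$ are weakly closed in $P$ with respect to $Q$. By the $Z_p^*$-theorem [GGLN, Theorem 3.1], they are central modulo $O_{p'}(Q)$, and hence central in $Q$. So Lemma 3.2 applies.

**A reduction for $p=2$.** The groups $Q$ and $Q/O_{2'}(Z(Q))$ have naturally isomorphic Sylow $2$-subgroups, and $\mathrm{Aut}(Q)$ acts faithfully on the quotient. The only proper covers with center of odd order of groups of reflection type are $3.A_6$ and $3.A_7$, and a transposition inverts their centers [GLS, §§5.2, 6.1], [At].

So for the rest of this section we may assume that $p=2$ and that $Z(Q)$ is a $2$-group.

### 3.1. Alternating groups of degree $n\ge7$

Let $Q=A_n$. An odd permutation of $2$-power order centralizing $P$ is central in a Sylow $2$-subgroup of $S_n$. That center is generated by one fixed-point-free involution on each nontrivial orbit. It contains an odd permutation only if some orbit has length $2$, that is, only if $n\equiv2,3\pmod4$. This proves (A).

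Let $Q=2.A_n$. We show that no nonidentity element $x$ of $S_n=\mathrm{Aut}(Q)$ centralizes $P$. This gives (A). It also gives $Z(P)=Z(Q)$, and hence (B).

Put $m=\lfloor n/2\rfloor$ and $D=\langle(12),(34),\dots,(2m-1,2m)\rangle$. We may assume that the image of $P$ contains $D\cap A_n$ and $(13)(24)$. If $x\ne1$ centralizes $P$, then $x\in C_{S_n}(D\cap A_n)=D$.

In a double cover of $S_n$, lifts of disjoint transpositions anticommute. If $x$ involves one generator $t$ of $D$ but not another generator $t'$, then the lifts of $x$ and $tt'$ anticommute. If $x$ involves all the generators, then the lifts of $x$ and $(13)(24)$ anticommute, because the four-group of $A_4$ lifts to $Q_8$. Both cases are contradictions.

### 3.2. Lie type in odd characteristic

The Ree groups have trivial multiplier and outer automorphism group of odd order, so we exclude them. Let $q=\ell^f$ be the field parameter, with $\ell$ prime, and let $C$ be a Sylow $2$-subgroup of $C_{\mathrm{Aut}(Q)}(P)$. By Lemma 2.2(a),(b), part (A) follows from this claim:

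> (A′) The image of $C$ in $\mathrm{Out}(Q)$ has order at most $2$, and it is trivial unless $Q$ is of reflection type.

**The case $Q=\mathrm{PSL}_2(q)$.** The group $P$ is a noncyclic subgroup of index $2$ in a dihedral Sylow subgroup of $\mathrm{PGL}_2(q)$, so $C\cap\mathrm{PGL}_2(q)\le P$. Thus the image of $C$ embeds in the cyclic group of field automorphisms. It is trivial if $f$ is odd.

Let $f$ be even, so that $Q$ is of reflection type, and put $2^s=(q-1)_2\ge8$. Some element of $P$ has eigenvalue ratio of order $2^{s-1}$. If $a\in C$ has field part $x\mapsto x^{\ell^i}$, then $\ell^i\equiv\pm1\pmod{2^{s-1}}$. Hence $\ell^{2i}\equiv1\pmod{2^s}$, so the $2$-part of $f$ divides $2i$. The field part of $a$ therefore has order at most $2$. This proves (A′).

**Set-up for the other groups.** Let $\mathbf G$ be the simply connected algebraic group, $F$ the Frobenius endomorphism, and $L=\mathbf G^F$. Then
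$$Q=L/(Z_1\times O_{2'}(Z(L)))\quad\text{for some }Z_1\le O_2(Z(L)).$$
Every automorphism of $Q$ is induced by a bijective endomorphism of $\mathbf G$ commuting with $F$ [GLS, §§2.5, 6.1]. Call such endomorphisms *admissible*.

Choose $\ell_*=\pm\ell$ with $\ell_*\equiv1\pmod4$. Put $e=\ell_*^f=\pm q$ and $2^s=(e-1)_2\ge4$. Let $T$ be a maximally split torus if $e=q$, and its twist by the longest element of the Weyl group $W$ if $e=-q$.

Let $\Phi$ be the root system, and let $Y$ be the cocharacter lattice of $T$. The simple coroots form a basis of $Y$. The map $F$ acts on $Y$ as $e\tau$, where $\tau$ is a diagram symmetry. Put $Y_0=C_Y(\tau)$. We use two standard facts.

- The restrictions of the roots to $Y_0$ form an irreducible, possibly nonreduced, root system $\Sigma$ [GLS, §2.3]. The coroot of the restriction of $\beta$ is the $\tau$-orbit sum of $\beta^\vee$, or twice that sum. In particular, it lies in $Y_0$.
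- The torus $T$ is the centralizer of a Sylow $d$-torus, where $d$ is the order of $q$ modulo $4$. Hence admissible endomorphisms preserve the $L$-class of $T$, and $N_T=N_L(T)$ has odd index in $L$. The group $N_T$ induces $C_W(\tau)$ on $T$. See [MT, Chapter 25] and [GLS, Theorem 4.10.2].

We may take $P$ to be the image of $\tilde P\in\mathrm{Syl}_2(N_T)$. Put $A=O_2(T^F)$. Then $Z_1\le A\le\tilde P$, and $y(\zeta)\in A$ whenever $y\in Y_0$ and $\zeta^{2^s}=1$.

**Step 1.** *If $\sigma$ is admissible and $[A,\sigma]\le Z_1$, then $\sigma$ normalizes $T$. It acts on $Y$ as $\ell_*^i\tau^j$ for some $i,j\ge0$ with $\ell_*^i\equiv1\pmod{2^s}$.*

Every root pairs to $2$ with some element of $Y_0$, and so is nontrivial on $A$. Hence $T=C_{\mathbf G}(A)^\circ$ is $\sigma$-stable.

Let $\Lambda\supseteq\Phi$ be the group of characters of $T$ that are trivial on $Z_1$. The hypothesis gives
$$\langle\chi,\sigma y-y\rangle\equiv0\pmod{2^s}\qquad(\chi\in\Lambda,\ y\in Y_0).\tag{1}$$

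In type $G_2$ with $\ell=3$, the map $\sigma$ cannot interchange root lengths: otherwise $\langle\alpha,\sigma\alpha^\vee\rangle$ would be zero or odd, contrary to (1). So in all cases $\sigma$ acts on $Y$ as $m\gamma$, where $m=\ell_*^i$ and $\gamma\in\mathrm{Aut}(\Phi)$ commutes with $\tau$.

For $\beta\in\Sigma$, congruence (1) gives $\langle\beta,\gamma\beta^\vee\rangle\equiv2\pmod4$. As $\gamma$ is an isometry, the Cauchy–Schwarz inequality forces $\gamma\beta^\vee=\pm\beta^\vee$. Since $\Sigma$ is irreducible, $\gamma$ acts on $Y_0$ as a scalar $\pm1$.

Next, some pairing $\langle\chi,y\rangle$ with $\chi\in\Lambda$ and $y\in Y_0$ is odd:

- If $\Sigma$ has rank at least $2$, it has a Cartan integer $-1$.
- If $\Phi=A_2$, take $\langle\alpha_1,\alpha_1^\vee+\alpha_2^\vee\rangle$.
- If $\Phi=A_1$, then $Z_1=1$, and we pair the fundamental weight with the simple coroot.

So (1) gives $\pm m\equiv1\pmod{2^s}$, and the sign is $+$ because $m\equiv1\pmod4$.

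Thus $\gamma$ fixes $Y_0$ pointwise. In particular it fixes the sum of the positive coroots, so it is a diagram symmetry. It commutes with $\tau$ and preserves every $\tau$-orbit of simple roots, so $\gamma\in\langle\tau\rangle$. This proves Step 1.

**Special orbits.** For a $\tau$-orbit $J$ of simple roots, put $z_J=\prod_{\alpha\in J}\alpha^\vee(-1)$. Call $J$ *special* if $z_J\in Z_1$. In that case $\sum_{\alpha\in J}\langle\beta,\alpha^\vee\rangle$ is even for every simple root $\beta$. The Dynkin diagrams leave two possibilities:

- $\Phi=B_n$ with $n\ge2$, and $J$ consists of the short simple root;
- $\Phi=D_n$ with $n\ge3$ (where $D_3=A_3$), $\tau$ has order $2$, and $J$ is its nontrivial orbit.

In either case $J$ is the only special orbit, $Z(L)=Z_1$ has order $2$, and $Q$ is simple. In the second case $\gcd(4,q^n-\varepsilon)=|Z(L)|=2$, so $Q$ is of type (R2).

**Step 2.** *Suppose that $\Phi\ne A_{2n}$, that $u\in T$, and that $[u,N_T]\le Z_1$. Then either $u\in Z(\mathbf G)$, or there is a special orbit $J$ such that $\alpha(u)=-1$ for $\alpha\in J$ and $\alpha(u)=1$ for the other simple roots.*

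Each orbit $J$ consists of orthogonal roots. Applying $\prod_{\alpha\in J}s_\alpha\in C_W(\tau)$ to $u$ gives
$$\prod_{\alpha\in J}\alpha^\vee(\alpha(u))\in Z_1.$$
This element is central, so $\alpha(u)^2=1$ for $\alpha\in J$. It is fixed by $F$, so $\alpha(u)$ is constant on $J$. If the constant is $-1$, then $J$ is special. This proves Step 2.

**Proof of (B).** Assume $Z(Q)\ne1$. Then $\Phi\ne A_{2n}$, and no orbit is special. Let $H$ be the image of $N_T$ in $Q$.

Suppose that $x\in\tilde P$ maps into $Z(P)$. By Step 1, its image in $W$ preserves the simple roots. So that image is trivial, and $x\in A$. Thus $V=\langle Z(P)^H\rangle$ lies in the image of $A$ and is abelian. By Step 2, $C_V(H)\le Z(Q)$. Now apply Lemma 3.2.

**Proof of (A′).** Let $a\in C$ be induced by an admissible $\sigma$. Then $[\tilde P,\sigma]\le Z_1$, so Step 1 applies. Since $(\ell_*^i-1)_2=(\ell_*-1)_2\,i_2$ for $i>0$, the $2$-part of $f$ divides $i$.

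Choose an odd $h$ such that $ih=fc$, with both $h$ and $c$ divisible by $3$. By the isogeny theorem, $\sigma^hF^{-c}$ is an automorphism of the algebraic group $\mathbf G$. It induces $a^h$, and $a$ is a power of $a^h$. So we may choose $\sigma$ to be of one of two kinds:

1. $\sigma$ is conjugation by an element $t\in T$;
2. $\sigma$ acts on $Y$ as $\tau$, and $\tau$ has order $2$.

For the second kind, let $J=\{\alpha,\tau\alpha\}$ be a nontrivial orbit, and let $\lambda$ have order $2^{s+1}$. Then $\lambda^e=-\lambda$, so $x=\alpha^\vee(\lambda)\,(\tau\alpha)^\vee(-\lambda)$ lies in $A$. We have $[x,\sigma]=z_J$. Hence $J$ is special and $Q$ is of type (R2).

A product of two automorphisms of the second kind is of the first kind. So it remains to show that $a$ is inner when $\sigma$ is of the first kind.

Replacing $t$ by its $2$-part, we may assume that $t$ lies in the finite group
$$B=\{u\in T: u\text{ is a $2$-element and }F(u)\in uZ(\mathbf G)\}.$$
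If $\Phi=A_{2n}$, then $B=A$ and we are done. Otherwise, note that $[B,N_T]\le A$. Lemma 2.1, applied to $N_T$ acting on $B/Z_1$, gives $u\in tA$ with $[u,N_T]\le Z_1$. If $u\in Z(\mathbf G)$, then $a$ is inner.

If not, take $J$ as in Step 2. Choose $v\in T$ on which the roots in $J$ all take the value $\sqrt{-1}$ and the other simple roots take the value $1$. Then $F(v)\in vZ(\mathbf G)$ and $u\in v^2Z(\mathbf G)$. The group of diagonal outer automorphisms has order $|Z(L)|=2$, so $u$ induces an inner automorphism. Hence $a$ is inner.

### 3.3. The remaining groups

Now $\bar Q=Q/Z(Q)$ is sporadic, the Tits group, or of Lie type in characteristic $2$, and it is not isomorphic to a group treated above. Let $\bar P$ be the image of $P$.

**Proof of (A).** It suffices to treat $\bar Q$. For the sporadic groups and the Tits group, the centralizer orders in [At] show that no element of $\mathrm{Aut}(\bar Q)\setminus\bar Q$ has a centralizer of odd index. The Suzuki and Ree groups have outer automorphism group of odd order.

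In the other cases, the diagonal outer automorphisms have odd order. After conjugation, $a=u\gamma$, where $u\in\bar P$ and $\gamma$ lies in the standard group of field and graph automorphisms [GLS, §2.5]. So $\gamma$ acts on $\bar P$ as an inner automorphism.

It therefore fixes the unipotent radical of each minimal parabolic subgroup over $\bar P$, and so it is a field automorphism. It also acts trivially on the Frattini quotient of each simple root group. The field automorphisms act faithfully on one of these quotients, so $\gamma=1$.

**Proof of (B).** It suffices to find a subgroup $\bar H\ge\bar P$ whose class is $\mathrm{Aut}(\bar Q)$-invariant and which satisfies
$$C_{\bar H}(O_2(\bar H))\le O_2(\bar H),\qquad Z(\bar H)=1.$$
Indeed, its preimage $H$ then satisfies $Z(P)\le Z(O_2(H))$ and $Z(H)=Z(Q)$, so Lemma 3.2 applies.

By [GLS, §6.1], the groups with multiplier of even order are the following. For the structure of $Z(\bar P)$, see [GLS, Theorem 3.3.1].

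- **$L_3(4)$, $G_2(4)$, $Sz(8)$.** Take the Borel subgroup. It is transitive on the nonidentity elements of $Z(\bar P)$, and $|Z(\bar P)|>2$.

- **$U_6(2)$, $\Omega_8^+(2)$, ${}^2E_6(2)$, $Sp_6(2)$, $F_4(2)$.** In the first three groups, $Z(\bar P)$ has order $2$ and its centralizer is a maximal parabolic subgroup. In the last two, $Z(\bar P)$ is generated by two involutions whose centralizers are distinct maximal parabolic subgroups. Let $\bar H$ be generated by the one or two minimal parabolic subgroups over $\bar P$ that do not centralize $Z(\bar P)$. The Lie rank is at least $3$, so $\bar H$ is a proper parabolic subgroup. It centralizes no involution of $Z(\bar P)$.

- **Nine sporadic groups.** The following maximal subgroups have the required properties [At].

| $\bar Q$ | $\bar H$ | $\bar Q$ | $\bar H$ | $\bar Q$ | $\bar H$ |
|---|---|---|---|---|---|
| $M_{12}$ | $4^2{:}D_{12}$ | $HS$ | $4^3{:}L_3(2)$ | $Co_1$ | $2^{11}{:}M_{24}$ |
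| $M_{22}$ | $2^4{:}A_6$ | $Suz$ | $2^{4+6}{:}3A_6$ | $Fi_{22}$ | $2^{10}{:}M_{22}$ |
| $J_2$ | $2^{2+4}{:}(3\times S_3)$ | $Ru$ | $2^{3+8}{:}L_3(2)$ | $\mathbb B$ | $2^{9+16}.Sp_8(2)$ |

This completes the proof of Proposition 3.1. ∎

## 4. Proof of Theorem A

Let $a$ be a $p$-automorphism of $G$ centralizing $S$ and $O_{p'}(G)$, and let $Q$ be a component. If $p\nmid|Q|$, then $Q\le O_{p'}(G)$, so $a$ centralizes $Q$. Otherwise $a$ centralizes the noncentral subgroup $S\cap Q$, so it normalizes $Q$. It also centralizes $Z(Q)\le SO_{p'}(G)$.

Let $\mathrm{supp}(a)$ be the set of components on which $a$ is not inner. By Proposition 3.1(A), this set is empty for odd $p$. For $p=2$ it consists of components of reflection type, on each of which $a$ has image $\bar\rho$. We use the same notation for elements acting by conjugation.

**Lemma 4.1.** *For every finite group $G$, there is a subgroup $K\le G'$ such that*
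$$Z(S)\cap F^*(G)=O_p(Z(G))\times K.$$

*Proof.* Put $P=S\cap F^*(G)$ and $V=Z(O_p(G))$. Take one component $Q$ in each $S$-orbit. By Proposition 3.1(B), there is an $N_S(Q)$-invariant complement $K_Q$ to $S\cap Z(Q)$ in $Z(S\cap Q)$. Transport these complements by $S$, and let $K_1$ be their product. Then $K_1$ is $S$-invariant and $K_1\le E(G)\le G'$.

The group $P$ is the central product of $O_p(G)$ and the groups $S\cap Q$, and $S\cap Z(Q)\le V$. Hence $Z(P)=VK_1$. Also $V\cap K_1\le Z(E(G))\cap K_1=1$. Therefore
$$Z(S)\cap F^*(G)=C_{Z(P)}(S)=C_V(S)\times C_{K_1}(S).$$
Finally, Lemma 2.1 gives $C_V(S)=O_p(Z(G))\times\ker\pi$, with $\ker\pi\le G'$. ∎

**Lemma 4.2.** (a) *If $x\in Z(S)$ centralizes $O_{p'}(G)$ and has empty support, then $x\in F^*(G)$.*

(b) *If $a$ is a $p$-automorphism centralizing $S$ and $O_{p'}(G)$, and $a$ has empty support, then $a$ is inner.*

*Proof.* (a) The element $x$ centralizes $F(G)$ and acts on $E(G)$ as some $y\in E(G)$. So $xy^{-1}\in C_G(F^*(G))\le F^*(G)$.

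(b) Put $X=G\rtimes\langle a\rangle$. It has the same components as $G$, and $O_{p'}(X)=O_{p'}(G)$. The element $a$ is central in the Sylow subgroup $S\times\langle a\rangle$. By (a) and Lemma 4.1, applied to $X$, we get $a\in Z(X)X'\le Z(X)G$. ∎

This proves Theorem A for odd $p$. From now on, $p=2$.

**Lemma 4.3.** *Put $Z_*=C_{Z(S)}(O_{2'}(G))$. There is a homomorphism $\pi:Z_*\to Z_*$ that is the identity on $O_2(Z(G))$ and such that, for every $x\in Z_*$, we have $\pi(x)\in xG'$ and $\mathrm{supp}(\pi(x))$ is $G$-invariant.*

*Proof.* Let $G_0$ be the normal subgroup consisting of the elements that centralize $O_{2'}(G)$ and normalize every component. Put $H=N_G(S\cap G_0)$ and $V=Z(S\cap G_0)$. Then $S\le H$ and $C_V(S)=Z_*$. By the Frattini argument, $G=G_0H$.

Take $\pi$ from Lemma 2.1. Since $H$ centralizes $\pi(x)$, the support of $\pi(x)$ is $H$-invariant, and hence $G$-invariant. ∎

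**Construction of $\rho_I$.** By Lemma 2.2(a), the class of $t_I$ in $\mathrm{Out}(N)$ depends only on $I$ and commutes with the image of $G$. These classes form a group $R\cong C_2^k$. Since $Z(N)=1$, we may identify $G$ with the fibre product
$$\mathrm{Aut}(N)\times_{\mathrm{Out}(N)}G/N\ \le\ \mathrm{Aut}(N)\times G/N.$$
The element $(t_I,1)$ normalizes this subgroup. Let $\rho_I$ be the automorphism it induces.

It is the unique automorphism of $G$ that acts as $t_I$ on $N$ and trivially on $G/N$. It centralizes $C_G(N)$, which contains $O_{2'}(G)$ and all the other components.

We obtain a homomorphism $R\to\mathrm{Out}(G)$ with $[t_I]\mapsto[\rho_I]$. By uniqueness, $\rho_I$ is conjugation by $g\in G$ exactly when $g$ induces $t_I$ on $N$ and $gN\in Z(G/N)$. So the kernel is $R_0$.

By Lemma 2.2(b), we can choose a reflection fixed by $N_S(Q)$ on one component $Q$ in each $S$-orbit, and transport it by $S$. With these choices $\rho_I$ centralizes $S$. Hence $[\rho_I]\in\Delta_2(G)$.

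**Every class in $\Delta_2(G)$ is some $[\rho_I]$.** Let $a$ be a $2$-automorphism centralizing $S$ and $O_{2'}(G)$. Apply Lemma 4.3 in $G\rtimes\langle a\rangle$. After multiplying $a$ by an inner automorphism, we may assume that $\mathrm{supp}(a)$ is $G$-invariant.

Each $G$-class in the support contains a component $Q$ with $N_S(Q)\in\mathrm{Syl}_2(N_G(Q))$. By Lemma 2.2(c), the group $N_S(Q)$ maps into $\mathrm{Aut}^+(Q)$. That subgroup has index at most $2$ in $\mathrm{Aut}(Q)$, so $N_G(Q)$ also maps into it. Thus $Q$ is a reflection component, and $\mathrm{supp}(a)=\bigcup_{i\in I}\mathcal C_i$ for some $I$.

On each component in its support, $a$ induces an element of $\mathrm{Aut}^+(Q)$. So Lemma 2.2(b) lets us choose $t_I$ to commute with the action of the $2$-group $S\times\langle a\rangle$. By uniqueness of the extension, $\rho_I$ then commutes with $a$.

Now $a\rho_I$ is a $2$-automorphism that centralizes $S$ and $O_{2'}(G)$ and has empty support. By Lemma 4.2(b), it is inner. This proves Theorem A. ∎

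## 5. The Schur multiplier and Oliver's question

**Proof of Theorem B.** Choose $Q_i\in\mathcal C_i$ for each $i$. The $2$-part of $M(Q_i)$ has order $2$, so $\mathrm{Aut}(Q_i)$ acts on the perfect double cover $\tilde Q_i$.

By Lemma 2.2(d), we can write $\mathrm{Aut}^+(Q_i)=Q_i\rtimes D_i$. Then $\tilde Q_i\rtimes D_i$ is a central extension of $\mathrm{Aut}^+(Q_i)$ by $\{\pm1\}$. It defines a class of order $2$ in $H^2(\mathrm{Aut}^+(Q_i),\mathbb C^\times)$ whose restriction to $Q_i$ is nonzero.

Since $Q_i$ is a reflection component, this class pulls back to a class $\beta_i\in H^2(N_G(Q_i),\mathbb C^\times)$. Let $\gamma_i\in M(G)$ be the corestriction of $\beta_i$, so that $2\gamma_i=0$. Since $N\trianglelefteq G$ and $N\le N_G(Q_i)$, the double coset formula gives
$$\mathrm{res}_N\gamma_i=\sum_{g\in N_G(Q_i)\backslash G}(\mathrm{res}_N\beta_i)^g .$$
The term indexed by $g$ is the inflation of a nonzero class along the projection $N\to Q_i^g$.

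Hence $\gamma_i$ restricts nontrivially to $Q_i$, and trivially to $Q_j$ for $j\ne i$. Therefore $\langle\gamma_1,\dots,\gamma_k\rangle\cong C_2^k$. By Theorem A, the group $\Delta_2(G)$ is elementary abelian of rank at most $k$, so it embeds in $M(G)$. ∎

**Proof of Theorem C.** For a finite group $X$ realizing $\mathcal F$, let $\kappa_X:\mathrm{Out}(X)\to\mathrm{Out}(\mathcal L)$ be the natural map. We use three published results.

1. The group $\ker\mu$ is a $2$-group depending only on $\mathcal F$. It is the first derived limit of the center functor [AKO, Proposition III.5.12].
2. Every realizable fusion system is tame [BMOR]. That is, it is realized by some $X$ for which $\kappa_X$ is split surjective.
3. If $O_{2'}(X)=1$, then $\ker\kappa_X$ has odd order [GL1, Theorem 1.4].

Take $X$ as in (2), and put $G^*=X/O_{2'}(X)$. This group has the same fusion and linking systems as $X$, and $\kappa_X$ factors through $\kappa_{G^*}$. So $\kappa_{G^*}$ is surjective.

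The preimage of $\ker\mu$ is $\ker(\mu\circ\kappa_{G^*})$. It consists of the classes of automorphisms of $G^*$ that centralize a Sylow $2$-subgroup. Its $2$-elements form the group $\Delta_2(G^*)$. By (1) and (3), the map $\kappa_{G^*}$ restricts to an isomorphism $\Delta_2(G^*)\cong\ker\mu$.

By Theorem B, $\ker\mu$ embeds in the $2$-part of $M(G^*)$. By the Cartan–Eilenberg stable element theorem, that $2$-part depends only on $\mathcal F$. It is therefore isomorphic to the $2$-part of $M(G)$. ∎

## 6. Proof of Theorem D

Elements of $F^*(G)$ induce inner automorphisms on all components. The converse assertion in (1) follows from Proposition 3.1(A) and Lemma 4.2(a).

For (2), note that $Z(G)$ is a $2$-group. By (1) and Lemma 4.1, the elements of $Z(S)$ with empty support form a subgroup $Z(G)\times K$.

Let $Z_2$ be the group of elements of $G$ that induce one of the chosen automorphisms $\rho_I$. Then $Z_2/Z(G)$ is elementary abelian and $Z_2$ centralizes $S$, so $Z_2\le Z(S)$. Only $\rho_\emptyset$ has empty support, so $Z_2\cap K=1$.

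Let $x\in Z(S)$ have $G$-invariant support. The proof of Theorem A shows that conjugation by $x$ has the same support and the same outer class as some $\rho_I$. So $\rho_I$ is conjugation by some $y\in Z_2$, and $xy^{-1}$ has empty support. Hence $x\in Z_2\times K$.

The map $\pi$ of Lemma 4.3 therefore sends $Z(S)$ into $Z_2\times K$. Composing it with the projection to $Z_2$ gives a homomorphism $Z(S)\to Z_2$ that is the identity on $Z(G)$. Thus $Z(G)$ is a direct factor of $Z(S)$ if and only if it is a direct factor of $Z_2$.

Since $Z_2$ is abelian and $Z_2/Z(G)$ is elementary abelian, this holds exactly when every nontrivial coset of $Z(G)$ in $Z_2$ contains an involution. That is the stated condition. ∎
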